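\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{At most $3.5^n$ stable matchings, by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof that $n$ jobs and $n$ applicants admit fewer than $3.5^n$ stable matchings, which implies the bound $3.55^n+O(1)$ of Palmer and P\'alv\"olgyi.
We assign each stable matching an explicit weight larger than $(2/7)^n$, and show by induction on $n$ that the weights add up to at most $1$.
\end{abstract}

\section{Introduction}

In a {\it stable matching instance}, each of $n$ {\it jobs} ranks $n$ {\it applicants}, and each applicant ranks the jobs, without ties.
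A job and an applicant form an {\it unstable pair} for a perfect matching if each ranks the other above its own partner, and the matching is {\it stable} if it has no such pair.
Every instance has a stable matching, by the theorem of Gale and Shapley \cite{GS}.

Knuth \cite{Knuth} asked for the largest number $SM(n)$ of stable matchings that one instance can have.
Constructions of Irving and Leather \cite{IL} and of Thurber \cite{Th} give the lower bound $2.28^n$, up to a polynomial factor.

Karlin, Oveis Gharan and Weber \cite{KGW} proved the first exponential upper bound, $2^{17n}$ for large $n$.
The main theorem of Palmer and P\'alv\"olgyi \cite{PP} is the bound $3.55^n+O(1)$, which they approach by applying entropy to the rotation poset.
Kawarabayashi, Wada and Yoneda \cite{KWY} report that the last numerical evaluation in \cite{PP} is incorrect, and that the corrected base is slightly below $4.01$.
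They prove the bound $3.332^n$ and refine it to $2.999^n$.
Xu \cite{Xu} also proves $3.332^n$, without using rotations, and refines it to $3.3248^n$.

Our aim is a simpler proof of the theorem stated in \cite{PP}. We obtain it in the following slightly stronger form, though our base is larger than those of \cite{KWY,Xu}.

\begin{thm}\label{thm:main}
For every $n\ge 1$,
\[
SM(n)<3.5^n.
\]
In particular, $SM(n)\le 3.55^n+O(1)$.
\end{thm}

As in \cite{KGW,PP}, the doubling construction of Dean and Munshi \cite{DM} carries the bound over to the non-bipartite setting.

\begin{cor}
Any $n$ roommates have fewer than $3.5^n$ stable matchings.
\end{cor}

The simplest earlier proof that we know is Xu's proof of $3.332^n$ \cite[Theorem 1.4]{Xu}.
It starts from the observation that fixing one edge of a stable matching cuts the lists of possible partners of other jobs.
It then applies the entropy chain rule along a random order, couples the surviving part of a list with two geometric random variables, computes the law of their sum, integrates over the time at which the job is revealed, and evaluates the resulting series numerically.
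We keep Xu's observation, for which we include a proof, and replace all of the later steps with one induction and a three-term estimate.

The new ingredient is the choice of weights.
When a job has $a$ possible partners better than its actual one and $b$ worse, the entropy proofs charge it $\log(a+b+1)$, and so they need the distribution of $a+b$.
Our weights are products with one factor for each of these $a+b$ applicants.
Each factor can be handled on its own, and there is no distribution to compute.
The only tools are a binomial identity, the AM--GM inequality and Bernoulli's inequality. \\

\textbf{Notation.}
We write $\mu(z)$ for the partner of a job or applicant $z$ in a perfect matching $\mu$.
In the order of a job, {\it above} means better and {\it below} means worse.
Empty products equal $1$. \\

\textbf{Outline of the paper.}
Section~\ref{sec:lemma} proves the weight inequality, Lemma~\ref{lem:main}, for what we call sided families of matchings.
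Section~\ref{sec:bound} checks that the stable matchings form such a family and estimates the weights, which gives Theorem~\ref{thm:main}.

\section{Main Lemma}\label{sec:lemma}

In this section only the jobs need to have preferences.
Let $S$ be a nonempty family of perfect matchings between $n$ jobs and $n$ applicants.
The {\it list} of a job $u$ in $S$ consists of the applicants that are matched to $u$ in at least one member of $S$, arranged in the order of $u$.

\begin{defi}[Sided family]\label{def:sided}
The family $S$ is {\it sided} if the following holds for every job $u$ and every applicant $v$ on the list of $u$:
whenever $\mu,\nu\in S$ satisfy $\mu(v)=\nu(v)\ne u$, the applicants $\mu(u)$ and $\nu(u)$ are both above $v$ or both below $v$.
\end{defi}

A nonempty subfamily of a sided family is sided, because its lists can only be shorter.

Put
\[
q_j=1-\frac1{2j},\qquad p(a)=\prod_{j=1}^a q_j,\qquad g(a)=\prod_{j=1}^a q_j^{1/(j+1)}.
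\]
By the binomial theorem, $\sum_{a\ge0}p(a)z^a=(1-z)^{-1/2}$. Squaring this series gives
\begin{equation}\label{eq:identity}
\sum_{a+b=k}p(a)p(b)=1\qquad\text{for every }k\ge0.
\end{equation}

For $\mu\in S$, let $a_u(\mu)$ and $b_u(\mu)$ be the numbers of applicants above and below $\mu(u)$ on the list of $u$.
The {\it weight} of $\mu$ in $S$ is
\[
w(\mu)=\prod_{u}g(a_u(\mu))\,g(b_u(\mu)),
\]
where $u$ runs over the jobs.

\begin{example}\label{ex:two}
Let $n=2$ and let $S$ consist of both perfect matchings.
This family is sided, since two members that agree at one applicant are equal.
In either matching, each job has one other applicant on its list and contributes $g(1)g(0)=1/\sqrt2$.
Both weights are therefore $1/2$, and the next lemma holds with equality.
\end{example}

\begin{lem}\label{lem:main}
If $S$ is a sided family, then
\[
\sum_{\mu\in S}w(\mu)\le 1.
\]
\end{lem}

Every factor $q_j$ is less than $1$, so each weight is at least $\prod_{j\ge1}q_j^{2n/(j+1)}$. This gives the form of the lemma that we will apply.

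\begin{cor}\label{cor:main}
A sided family on $n$ jobs has at most $C^n$ members, where
\[
C=\prod_{j\ge1}q_j^{-2/(j+1)}.
\]
\end{cor}

Our proof deletes one edge, applies induction, and averages over the choice of the edge. This scheme comes from Schrijver's proof of Bregman's theorem \cite{Sch}, whereas the arguments in \cite{PP,KWY,Xu} are in the style of Radhakrishnan's entropy proof \cite{R}.
The terms of (\ref{eq:identity}) form the classical discrete arcsine distribution; see \cite[Chapter III]{Feller}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on $n$. For $n=1$ there is one matching, and its weight is $1$. Let $n\ge2$.

Fix a job $x$ and split $S$ into classes according to the partner of $x$.
Let $w_x(\mu)$ be the weight of $\mu$ computed in its own class instead of in $S$.
The members of a class share their edge at $x$.
Deleting this edge and its ends leaves a sided family on $n-1$ jobs with the same weights, since $x$ contributes $g(0)^2=1$.
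By induction, the weights $w_x(\mu)$ add up to at most $1$ over each class.
If the list of $x$ has $k+1$ entries, then the classes correspond to the pairs $(a_x(\mu),b_x(\mu))$ with sum $k$.
Hence (\ref{eq:identity}) gives
\begin{equation}\label{eq:split}
\sum_{\mu\in S}p(a_x(\mu))\,p(b_x(\mu))\,w_x(\mu)\le1\qquad\text{for every job }x.
\end{equation}

Now fix $\mu\in S$ and write $a_u,b_u$ for $a_u(\mu),b_u(\mu)$.
Let $a_u^x\le a_u$ and $b_u^x\le b_u$ be the corresponding numbers in the class $\{\nu\in S:\nu(x)=\mu(x)\}$.
Take a job $u$ and an index $1\le j\le a_u$, and consider the $j$ applicants immediately above $\mu(u)$ on the list of $u$ in $S$.
Suppose that $x=\mu(v)$ for one of these applicants $v$.
As $S$ is sided, every member of the class gives $u$ a partner below $v$, so $a_u^x<j$.
For $x=u$ we also have $a_u^x=0<j$.
Thus the factor $q_j^{1/(j+1)}$ is missing from $g(a_u^x)$ for at least $j+1$ of the $n$ jobs $x$.
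Since $q_j<1$, it follows that
\[
\prod_x g(a_u^x)\ \ge\ \prod_{j=1}^{a_u}q_j^{(n-(j+1))/(j+1)}\ =\ \frac{g(a_u)^n}{p(a_u)}.
\]
The same argument below $\mu(u)$ gives $\prod_x g(b_u^x)\ge g(b_u)^n/p(b_u)$.
Multiplying these inequalities over all $u$, we get
\[
w(\mu)^n\le\prod_x p(a_x)\,p(b_x)\,w_x(\mu).
\]
By the AM--GM inequality,
\[
w(\mu)\le\frac1n\sum_x p(a_x)\,p(b_x)\,w_x(\mu).
\]
Summing over $\mu\in S$ and using (\ref{eq:split}) completes the proof.
\end{proof}

\section{The bound for $SM(n)$}\label{sec:bound}

\subsection{From stable matchings to sided families}

The next statement is Xu's observation \cite[Lemma 3.2 and Corollary 3.3]{Xu}.
Xu derives it from the lattice of stable matchings.
We use instead the classical counting argument showing that the two sides have opposite interests; see \cite{Knuth} and \cite[Section 1.3]{GI}.

\begin{prop}\label{prop:sided}
The stable matchings of any instance form a sided family.
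\end{prop}

\begin{proof}
Let $\sigma$ and $\mu$ be stable.
Let $X$ be the set of jobs that strictly prefer their partner in $\sigma$ to their partner in $\mu$, and let $Y$ be the set of applicants that strictly prefer their partner in $\mu$ to their partner in $\sigma$.
If $u\in X$, then $\sigma(u)\in Y$, as otherwise $u$ and $\sigma(u)$ would be an unstable pair for $\mu$.
If $v\in Y$, then $\mu(v)\in X$, as otherwise $\mu(v)$ and $v$ would be an unstable pair for $\sigma$.
So $|X|=|Y|$ and $\sigma(X)=Y$.
For an edge $uv$ of $\sigma$, this says that
\begin{equation}\label{eq:opposite}
u\text{ prefers }v\text{ to }\mu(u)\quad\Longleftrightarrow\quad v\text{ prefers }\mu(v)\text{ to }u.
\end{equation}

If $v$ is on the list of $u$, then $uv$ is an edge of some stable $\sigma$, so (\ref{eq:opposite}) holds for every stable $\mu$.
Its right side depends on $\mu$ only through $\mu(v)$.
Hence, when $\mu(v)\ne u$, the job $\mu(v)$ determines whether $\mu(u)$ is above or below $v$.
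\end{proof}

\subsection{Final calculations}

\begin{claim}\label{claim:constant}
The constant of Corollary~\ref{cor:main} satisfies $C<3.5$.
\end{claim}

\begin{proof}
For $j\ge3$, Bernoulli's inequality gives $q_j^{j/3}\ge1-\frac j3\cdot\frac1{2j}=\frac56$, and so $q_j^{2/(j+1)}\ge(5/6)^{6/(j(j+1))}$.
The exponents telescope to $\sum_{j\ge3}\frac6{j(j+1)}=2$.
Using $q_1=\frac12$ and $q_2=\frac34$, we obtain
\[
C\le 2\cdot\left(\frac43\right)^{2/3}\cdot\left(\frac65\right)^2.
\]
The cube of the right side is $\frac{128}{9}\cdot 1.2^6<\frac{128}{9}\cdot3<42.7$, while $3.5^3=42.875$.
\end{proof}

By Proposition~\ref{prop:sided}, Corollary~\ref{cor:main} applies to the stable matchings of every instance.
Together with Claim~\ref{claim:constant} it gives $SM(n)\le C^n<3.5^n$, which proves Theorem~\ref{thm:main}.

\section{Concluding remarks}

Unrolling the induction fixes the jobs in every possible order, so our argument is a relative of the entropy proofs.
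The essential difference is in (\ref{eq:split}), where the $k+1$ classes receive the shares $p(a)p(b)$ rather than equal shares $1/(k+1)$.
Equal shares lead to the base $3.332$ of \cite{KWY,Xu}.
The product form costs a little, as numerically $C\approx3.44$, but it is what allows the inductive step to be checked one factor at a time.

Stability is used only to find $j+1$ jobs that each remove the $j$th applicant on one side of a list.
This count corresponds to the support bound $s(j)\ge j+1$ of \cite{KWY}, where the base is brought below $3$ by showing that more such jobs often exist.
It would be interesting to know whether some choice of weights reaches $3^n$ with an equally short induction.

\begin{thebibliography}{99}

\bibitem{DM}
B.~C. Dean and S.~Munshi, Faster algorithms for stable allocation problems, {\it Algorithmica} 58 (2010), 59--81.

\bibitem{Feller}
W.~Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed., Wiley, 1968.

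\bibitem{GS}
D.~Gale and L.~S. Shapley, College admissions and the stability of marriage, {\it Amer. Math. Monthly} 69 (1962), 9--15.

\bibitem{GI}
D.~Gusfield and R.~W. Irving, {\it The Stable Marriage Problem: Structure and Algorithms}, MIT Press, 1989.

\bibitem{IL}
R.~W. Irving and P.~Leather, The complexity of counting stable marriages, {\it SIAM J. Comput.} 15 (1986), 655--667.

\bibitem{KGW}
A.~R. Karlin, S.~Oveis Gharan and R.~Weber, A simply exponential upper bound on the maximum number of stable matchings, {\it Proc. STOC 2018}, 920--925; arXiv:1711.01032.

\bibitem{KWY}
K.~Kawarabayashi, H.~Wada and M.~Yoneda, A sub-$3^n$ upper bound on the number of stable matchings, arXiv:2611.06604, 2026.

\bibitem{Knuth}
D.~E. Knuth, {\it Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}, Les Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem{PP}
C.~Palmer and D.~P\'alv\"olgyi, At most $3.55^n$ stable matchings, {\it Proc. FOCS 2021}, 217--227; arXiv:2011.00915.

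\bibitem{R}
J.~Radhakrishnan, An entropy proof of Bregman's theorem, {\it J. Combin. Theory Ser. A} 77 (1997), 161--164.

\bibitem{Sch}
A.~Schrijver, A short proof of Minc's conjecture, {\it J. Combin. Theory Ser. A} 25 (1978), 80--83.

\bibitem{Th}
E.~G. Thurber, Concerning the maximum number of stable matchings in the stable marriage problem, {\it Discrete Math.} 248 (2002), 195--219.

\bibitem{Xu}
H.~Xu, Counting stable matchings: one-sided entropy and sharp stable-pair bounds, arXiv:2612.30765, 2026.

\end{thebibliography}

\end{document}
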